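# Kreĭn resolvent formulas for elliptic boundary problems in Dini domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonselfadjoint strongly elliptic second-order operators with Dini continuous leading coefficients, on bounded domains with a Dini continuous normal. When the traces are multiplied by suitable continuous weights close to 1, all closed realisations are described in the classical boundary spaces $H^{\pm1/2}$, with $M$-functions and Kreĭn resolvent formulas. For elliptic Neumann-type conditions we show that the $M$-function is a generalised pseudodifferential operator, and in the differential case we identify its range. We also determine when the weights can be omitted. The Dini condition on the normal is optimal: for every other modulus of continuity the description fails on some domain, even for the Laplacian.

## 1. Introduction.

A Kreĭn formula compares the resolvent of a realisation $\tilde A$ of a differential operator with that of a reference realisation, here the Dirichlet realisation. The difference is expressed through a holomorphic family $M(\lambda)$ of operators on the boundary $\Sigma$, which generalises the Weyl–Titchmarsh function. For second-order elliptic operators on smooth domains, Grubb [G68] identified the closed realisations with operators $L$ going from subspaces of $H^{-1/2}(\Sigma)$ to duals of such subspaces. Brown, Grubb and Wood [BGW09] attached $M$-functions and Kreĭn formulas to all of them. For an elliptic Neumann-type condition, $D(L)=H^{3/2}(\Sigma)$ and $M(\lambda)$ is a pseudodifferential operator ($\psi$do) of order $-1$.

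Grubb [G08] carried this theory over to $C^{1,1}$ domains, for smooth coefficients. Abels, Grubb and Wood [AGW14] reached boundaries of class $B^{3/2}_{p,2}$, $p>2(n-1)$, and coefficients in $W^1_q$, $q>n$. On the Hölder scale this covers $C^{1,\sigma}$ domains with $\sigma>\frac12$. On rougher domains the selfadjoint realisations of Laplace and Schrödinger operators have been described in nonstandard boundary spaces: see Gesztesy and Mitrea [GM11] for quasi-convex domains, and Behrndt and Micheler [BM14] and Behrndt, Gesztesy and Mitrea [BGM22] for Lipschitz domains. Weaker notions of boundary triplets for adjoint pairs are developed in [B23] and [ABHS25].

In this paper the nonselfadjoint theory is extended, with the classical spaces retained, to all bounded domains with a Dini continuous normal. The leading coefficients are complex and need only be Dini continuous. In particular, $C^{1,\sigma}$ domains and $C^{0,\sigma}$ leading coefficients are allowed for every $\sigma>0$. The results are as follows.

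* After the traces are multiplied by continuous weights, arbitrarily close to 1, the description of all closed realisations and the Kreĭn formula hold in $H^{\pm1/2}(\Sigma)$ (Theorem 5.1).
* For elliptic Neumann-type conditions, including pseudodifferential ones with continuous symbols, $M(\lambda)$ is a generalised $\psi$do of order $-1$ (Theorem 5.2). For differential conditions with Lipschitz coefficients, $D(L)$ is an $H^{3/2}$-space with respect to coordinates that are $C^1$-close to the given ones (Theorem 5.3).
* For Lipschitz coefficients, the weights can be omitted if and only if the normal is a multiplier in $H^{1/2}(\Sigma)$ (Theorem 6.2).
* For every non-Dini modulus $\omega$ there is a $C^{1,\omega}$ domain on which no choice of weights works (Theorem 7.1).

The main step is to divide by a fixed $C^1$ function vanishing on $\Sigma$ and adapted to the operator. The quotient is one derivative better than expected, a phenomenon known for real equations in Hölder spaces from De Silva and Savin [DS15]. Theorem 5.3 uses a Campanato iteration relative to special solutions, as in Avellaneda and Lin [AL87]. Gradient estimates come from Levi's method of freezing coefficients. For $C^1$-regularity under Dini conditions see [DEK18], and for related work on boundary operators on rough surfaces see [HMT15], [EO19]. Multiplier conditions on the boundary are due to Maz'ya and Shaposhnikova [MS09, Ch. 14]. They prove $H^2$-estimates for small multiplier norms, and give a $C^1$ counterexample when the norm is large.

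Unlike [G08] and [AGW14], we treat bounded domains only. Our symbolic statements hold modulo compact operators, and no gain of order is claimed for the remainders.

## 2. Abstract results and boundary spaces.

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with boundary $\Sigma$ and interior unit normal $\vec n$, and let $d(x)=\operatorname{dist}(x,\Sigma)$. The spaces $H^{\pm1/2}$ are always over $\Sigma$, and $H^1_0$, $H^2$ are over $\Omega$. Sobolev norms are written $\|\cdot\|_s$. The dot product is bilinear, and $X^*$ is the antidual of $X$. The letter $N$ stands for various constants, which are suppressed in $\lesssim$. Let
$$Au=-\operatorname{div}(a\nabla u)+\beta\cdot\nabla u+\beta_0u,\qquad \operatorname{Re}\,a(x)\xi\cdot\xi\gtrsim|\xi|^2\quad(\xi\in\mathbb R^n),$$
where $a$ is a continuous complex matrix on $\overline\Omega$, $\beta\in W^1_q$ and $\beta_0\in L_q$, $q>n$. Let $A'$ be the formal adjoint, and put
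$$\mathfrak a(u,v)=(a\nabla u,\nabla v)+(\beta\cdot\nabla u+\beta_0u,v).$$
By Gårding's inequality we may add a constant to $A$ so that $\mathfrak a$ is coercive on $H^1_0$. The Dirichlet realisation $A_\gamma$ is then invertible.

Let $\mathcal D=\{u\in H^1(\Omega)\mid Au\in L_2\}$, and define $\mathcal D'$ likewise. The conormal derivatives $\nu:\mathcal D\to H^{-1/2}$ and $\nu':\mathcal D'\to H^{-1/2}$ are defined by
$$(Au,v)=\mathfrak a(u,v)+(\nu u,\gamma_0v),\qquad (u,A'v)=\mathfrak a(u,v)+(\gamma_0u,\nu'v),\tag{2.1}$$
the other function running through $H^1(\Omega)$. Formally $\nu u=\vec n\cdot a\nabla u$. This differs by a tangential operator from the trace $s_0\gamma_1u$, $s_0=\vec n\cdot a\vec n$, used in [G08].

The lower-order terms map $H^1(\Omega)$ into $L_2$, so $\mathcal D$, $D(A_\gamma)$ and $\nu$ depend on $a$ only. The operator $A'$ has the same form as $A$, with matrix $a^*$, and on $D(A_\gamma^*)$ the map $\nu'$ is the conormal derivative of $a^*$. Thus the results for $A$ have primed counterparts.

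For $\lambda\in\varrho(A_\gamma)$, let $K^\lambda:H^{1/2}\to\mathcal D$ solve $(A-\lambda)u=0$, $\gamma_0u=\varphi$, and let $P^\lambda=\nu K^\lambda$.

The maximal realisation has domain $D(A_{\max})=\{u\in L_2\cap H^1_{\rm loc}\mid Au\in L_2\}$; for smooth coefficients this is the usual one. Coercivity applied to $(d-\varepsilon)_+u$ gives Caccioppoli's inequality $\|d\nabla u\|_0\lesssim\|Au\|_0+\|u\|_0$. So $A_{\max}$ is closed, and its domain lies in the Hilbert space
$$\mathcal E=\{z\in H^1_{\rm loc}(\Omega)\mid z,\ d\nabla z\in L_2\}.$$
Cutting off near $\Sigma$ shows that $C_0^\infty(\Omega)$ is dense in $\mathcal E$, and hence that multiplication by $d$ maps $\mathcal E$ into $H^1_0$.

Put $A_{\min}=(A'_{\max})^*$, $Z_\lambda=\ker(A_{\max}-\lambda)$ and $Z=Z_0$. Then $D(A_{\max})=D(A_\gamma)\dotplus Z$, and we write $u=u_\gamma+u_\zeta$ accordingly. A *realisation* is an operator between $A_{\min}$ and $A_{\max}$.

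**Theorem 2.1** ([G68]). *The closed realisations $\tilde A$ correspond bijectively to the closed densely defined operators $T:V\to W$, where $V\subset Z$ and $W\subset Z'$ are closed subspaces. Here $u\in D(\tilde A)$ means that $u_\zeta\in D(T)$ and $(Tu_\zeta,w)=(Au,w)$ for all $w\in W$.*

To move this to the boundary we use range spaces, as in [BM14]:
$$\mathcal G=\nu D(A_\gamma),\qquad\mathcal G'=\nu'D(A_\gamma^*),$$
with the quotient norms. We need the following property, together with its primed version:
$$u\in D(A_\gamma),\ \nu u=0\implies u/d^2,\ \nabla u/d\in L_2.\tag{2.2}$$
It holds when $a$ is Lipschitz. Indeed, the extension of $u$ by zero is then in $H^2(\mathbb R^n)$ by interior regularity, and Hardy's inequality applies. In the Dini case it is proved in Theorem 4.3.

Assume (2.2). Let $u$ be as there, let $v\in D(A'_{\max})$, and let $\zeta$ be a standard cutoff, equal to 0 for $d<\varepsilon$ and to 1 for $d>2\varepsilon$. Then
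$$|(Au,\zeta v)-(\zeta u,A'v)|\lesssim\int_{d<2\varepsilon}d^{-1}\bigl(|\nabla u||v|+|u||\nabla v|+|u||v|\bigr)\to0,$$
so $(Au,v)=(u,A'v)$. We can therefore define $\gamma_0v\in\mathcal G^*$ for all $v\in D(A'_{\max})$ by
$$(\nu u,\gamma_0v)=(Au,v)-(u,A'v),\qquad u\in D(A_\gamma).\tag{2.3}$$
This is consistent with (2.1).

For $z\in Z'$, (2.3) reads $(\nu A_\gamma^{-1}f,\gamma_0z)=(f,z)$, so $\gamma_0$ is injective on $Z'$. By (2.1), $\ker\nu A_\gamma^{-1}=(Z'\cap H^1(\Omega))^\perp$. Hence, for $\psi\in\mathcal G^*$, the function $z=(\nu A_\gamma^{-1})^*\psi$ lies in the closure of $Z'\cap H^1(\Omega)$, and $\gamma_0z=\psi$. Thus $\gamma_0:Z'\to\mathcal G^*$ is a homeomorphism, $\mathcal D'$ is dense in $D(A'_{\max})$, and $H^{1/2}$ is densely injected in $\mathcal G^*$.

In the same way $\gamma_0:Z\to\mathcal G'^*$ is a homeomorphism, and $K^\lambda=(I+\lambda(A_\gamma-\lambda)^{-1})K^0$ extends to a homeomorphism $\mathcal G'^*\to Z_\lambda$.

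Let $\Gamma u=\nu u_\gamma\in\mathcal G$. On $\mathcal D$ this equals $\nu u-P^0\gamma_0u$. From (2.3) we obtain
$$(Au,v)-(u,A'v)=(\Gamma u,\gamma_0v)-(\gamma_0u,\Gamma'v)\tag{2.4}$$
on the maximal domains, and
$$(K'^{\bar\lambda})^*=\nu(A_\gamma-\lambda)^{-1},\qquad P^0-P^\lambda=-\Gamma K^\lambda\in\mathcal L(\mathcal G'^*,\mathcal G).$$
Injections of subspaces are denoted $\mathrm i_X$, $\mathrm i_Y$.

**Theorem 2.2.** *Assume (2.2) and its primed version. The closed realisations correspond bijectively to the closed densely defined operators $L:X\to Y^*$, with closed subspaces $X\subset\mathcal G'^*$ and $Y\subset\mathcal G^*$, through the boundary condition*
$$\gamma_0u\in D(L),\qquad L\gamma_0u=\mathrm i_Y^*\Gamma u.$$
*For $\lambda\in\varrho(A_\gamma)$ put $L^\lambda=L+\mathrm i_Y^*(P^0-P^\lambda)\mathrm i_X$. Then:*

(i) *$\ker(\tilde A-\lambda)=K^\lambda\ker L^\lambda$, and $f\in\operatorname{ran}(\tilde A-\lambda)$ if and only if $\mathrm i_Y^*(K'^{\bar\lambda})^*f\in\operatorname{ran}L^\lambda$. In particular, $\lambda\in\varrho(\tilde A)$ if and only if $L^\lambda$ is bijective.*

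(ii) *There is a holomorphic function $M_L:\varrho(\tilde A)\to\mathcal L(Y^*,X)$ which equals $-(L^\lambda)^{-1}$ on $\varrho(\tilde A)\cap\varrho(A_\gamma)$. On that set,*
$$(\tilde A-\lambda)^{-1}=(A_\gamma-\lambda)^{-1}-K^\lambda\mathrm i_XM_L(\lambda)\mathrm i_Y^*(K'^{\bar\lambda})^*.$$

*Proof.* In Theorem 2.1 put $X=\gamma_0V$, $Y=\gamma_0W$ and $(L\gamma_0z,\gamma_0w)=(Tz,w)$. The first assertion follows, since $(Au,w)=(\Gamma u,\gamma_0w)$.

Every $u\in D(A_{\max})$ has the form $(A_\gamma-\lambda)^{-1}f+K^\lambda\varphi$, and the boundary condition then says $L^\lambda\varphi=\mathrm i_Y^*(K'^{\bar\lambda})^*f$. Since $\mathrm i_Y^*(K'^{\bar\lambda})^*$ is surjective, this gives (i) and the resolvent formula. As in [BGW09], define
$$M_L(\lambda)=\gamma_0\bigl(I-(\tilde A-\lambda)^{-1}(A_{\max}-\lambda)\bigr)R,$$
where $R:Y^*\to D(A_\gamma)$ is a bounded right inverse of $\mathrm i_Y^*\Gamma$. Taking $f=(A-\lambda)R\psi$ above shows that $M_L(\lambda)=-(L^\lambda)^{-1}$. ∎

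It remains to identify $\mathcal G$ and to analyse $P^\lambda$.

## 3. Smoothing of the domain, and gradient estimates.

A *modulus* is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is a *Dini modulus* if $\int_0^1\omega(t)\,dt/t<\infty$. The space $C^\omega$, with norm $\|\cdot\|_\omega$, consists of the bounded functions with $|f(x)-f(y)|\lesssim\omega(|x-y|)$. A *Dini domain* is a domain of class $C^{1,\omega}$ for a Dini modulus $\omega$.

For $\theta\in C_0^\infty(\{|z'|<1\})$ and a function $m$ on $\mathbb R^{n-1}$, put
$$m_\theta(x)=\int\theta(z')m(x'+x_nz')\,dz'.$$

**Lemma 3.1.** *If $\Omega$ is $C^{1,\omega}$, there is a $C^{1,\omega}$-diffeomorphism $\Phi$ of $\mathbb R^n$ such that $\Phi(\Omega)$ is $C^\infty$.*

*Proof.* Locally $\Omega=\{x_n>f(x')\}$, where $f$ has compact support and $|\nabla f|\le\frac12$. Take $\theta\ge0$ with integral 1. Then $y\mapsto(y',y_n+f_\theta(y))$ is a $C^{1,\omega}$-diffeomorphism, and the last component of its inverse is a local defining function for $\Omega$. A partition of unity gives a global defining function $r\in C^{1,\omega}$.

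Choose a smooth field $V$ with $V\cdot\nabla r>0$ on $\Sigma$, and smooth functions $r_k\to r$ in $C^1$. In a fixed neighbourhood of $\Sigma$, the equation $r_k(x+sV(x))=r(x)$ has a small solution $s_k(x)$, which is a smooth function of $(x,r(x))$. Implicit differentiation shows that $s_k\to0$ in $C^1$. Take $\Phi(x)=x+\zeta s_kV$, with a cutoff $\zeta$ equal to 1 near $\Sigma$ and $k$ large. Then $\Phi(\Sigma)$ lies in the regular part of $\{r_k=0\}$. ∎

Under $\Phi$ the matrix $a$ is replaced by $|\det\nabla\Phi|^{-1}\nabla\Phi\,a\,\nabla\Phi^T$, and $\nu u$ is multiplied by the surface Jacobian, a positive $C^\omega$ function. The spaces $\mathcal D$, $\mathcal E$ and $H^s(\Sigma)$, $0\le s\le1$, are preserved. So most proofs can be given for smooth $\Omega$.

We give $\Sigma$ the smooth structure defined by $\Phi$. By the theorem of Gohberg and Seeley [S65], the essential norm of a classical zero-order $\psi$do is the supremum of the norm of its principal symbol. Consequently a limit of classical first-order $\psi$do's in $\mathcal L(H^s(\Sigma),H^{s-1}(\Sigma))$ has a continuous principal symbol. If the symbol does not vanish, the limit is Fredholm, with the index of the nearby classical operators.

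For $s=1$ we call such a limit a *generalised $\psi$do of order* 1. Compact operators are examples, and so are first-order differential operators with continuous coefficients. Order $-1$ is defined in the same way in $\mathcal L(L_2(\Sigma),H^1(\Sigma))$. The inverse of an invertible generalised $\psi$do of order 1 is one of order $-1$, with the reciprocal symbol.

For $x\in\Sigma$ and a tangent vector $\xi'\ne0$, let $\tau_\pm$ be the roots of $a(x)(\xi'+\tau\vec n)\cdot(\xi'+\tau\vec n)=0$, with $\pm\operatorname{Im}\tau_\pm>0$. Put
$$\xi_+=\xi'+\tau_+\vec n,\qquad p(x,\xi')=i\,\vec n\cdot a(x)\xi_+.$$
In the smooth case, $P^\lambda$ is a classical $\psi$do with principal symbol $p$, and $p\ne0$ is the Shapiro–Lopatinskiĭ condition for $\nu$.

In the rest of this section $\Omega$ is smooth and $a$ is Dini continuous. Finitely many Dini continuous functions have a common Dini modulus $\omega_0$. Put $\omega=\omega_0+\sum_k\min\{\omega_0,\varepsilon_k\}$, where $\varepsilon_k\to0$ so fast that $\omega$ is Dini. Since $\omega_0=o(\omega)$, mollifications of the functions converge in $C^\omega$. *We always choose $\omega$ in this way*, and we denote by $a_k$ smooth matrices converging to $a$ in $C^\omega$. Put
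$$\Psi_r(x)=\omega(|x|)|x|^{-n}1_{|x|<r},\qquad\mathcal If(x)=\int_\Omega|x-y|^{1-n}|f(y)|\,dy.$$
Then $\|\Psi_r\|_{L_1}\to0$ as $r\to0$. In convolutions, functions on $\Omega$ are extended by zero.

Let $\mathcal V$ be $H_0^1$ or $H^1(\Omega)$, and let
$$B_a(u,v)=(a\nabla u,\nabla v)+(Su,v),$$
where $S$ is a constant plus an operator with smooth kernel. *Assume that $B_a$ defines an isomorphism $\mathcal V\to\mathcal V^*$, and that $p\neq0$ if $\mathcal V=H^1(\Omega)$.* For $\mathcal V=H^1_0$ this holds with $S$ a large constant.

**Proposition 3.2.** *Let $f$ be continuous and $g,g_1$ Dini continuous on $\overline\Omega$. The solution $u\in\mathcal V$ of*
$$B_a(u,v)=(f,v)+(g,\nabla v)+(g_1,\gamma_0v),\qquad v\in\mathcal V,\tag{3.1}$$
*lies in $C^1(\overline\Omega)$, and $\|u\|_{C^1}\lesssim\|f\|_{L_\infty}+\|g\|_\omega+\|g_1\|_\omega$.*

*Proof.* Fix $\varepsilon>0$ such that the assumptions hold uniformly for matrices within $5\varepsilon$ of $a$ in the sup norm. Fix a smooth $a_*$ within $\varepsilon$ of $a$. The matrices $a_*+b$, with $b$ constant and $|b|\le4\varepsilon$, give a compact family of smooth, uniquely solvable elliptic problems. Their Green's functions satisfy the classical bounds
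$$|\nabla_xG_b(x,y)|\lesssim|x-y|^{1-n},\qquad|\nabla_x\nabla_yG_b(x,y)|\lesssim|x-y|^{-n}$$
uniformly in $b$. (See [K67]. They follow from the $H^1$-bound and local regularity in each variable.)

First replace $a$ by a smooth $\tilde a$ with $\|\tilde a-a\|_\omega<\varepsilon$, and let the data be smooth. Given $x\in\Omega$, put $b=b(x)=\tilde a(x)-a_*(x)$. Then $u$ solves (3.1) for the matrix $a_*+b$, with $g$ replaced by $g+(a_*+b-\tilde a)\nabla u$. Here $|(a_*+b-\tilde a)(y)|\lesssim\omega(|x-y|)$.

Split off the constants $g(x)$ and $g_1(x)$, which produce smooth solutions. The remaining parts of these data vanish at $x$, so their contribution to $\nabla u(x)$ is an absolutely convergent integral against the derivatives of $G_b$. (The piece cut off to a shrinking ball around $x$ tends to 0 in $C^{0,1/2}$, so it is negligible by Schauder's estimate.) We obtain
$$|\nabla u|\le N\bigl(\|g\|_\omega+\|g_1\|_\omega+\mathcal If+\Psi_r*|\nabla u|\bigr)+N_r\|\nabla u\|_0,\tag{3.2}$$
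with $N$ independent of $r$. For small $r$ the convolution is absorbed in the sup norm. This proves the estimate, uniformly in $\tilde a$.

Along complex lines of smooth matrices, $u$ depends holomorphically on $\tilde a$. By Cauchy's estimate, $\tilde a\mapsto u\in C^1(\overline\Omega)$ is therefore Lipschitz with respect to $\|\cdot\|_\omega$ on the smooth matrices with $\|\tilde a-a\|_\omega<\varepsilon/2$. So the solutions for $a_k$ converge in $C^1$, and their limit is the solution for $a$. Finally we approximate the data. ∎

Fix $\rho\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to $d$ near $\Sigma$.

**Corollary 3.3.** $1^\circ$ *There is an $h\in C^1(\overline\Omega)$ with $|h/\rho-1|\le\frac12$ and $\operatorname{div}(a\nabla h)$ bounded.*

$2^\circ$ *Let the assumptions hold for $\mathcal V=H^1(\Omega)$. Let $\varphi\in C^1(\Sigma)$, and let $g_1$ be Dini continuous. There is an $\eta\in C^1(\overline\Omega)$ with $\operatorname{div}(a\nabla\eta)$ bounded and $\nu\eta=g_1$, such that $\gamma_0\eta$ is as close as we wish to $\varphi$ in $C^1(\Sigma)$.*

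*Proof.* For $1^\circ$ take $h=\rho-u$, where $u\in H^1_0$ solves (3.1) with $g=(a-a_k)\nabla\rho$ and $f=g_1=0$, for $k$ large.

For $2^\circ$ we may assume that $\varphi$ is smooth. Since $s_0\ne0$, we can choose the normal derivative of a smooth extension $w$ of $\varphi$ so that $g_1-\vec n\cdot a\nabla w$ is small in $C^\omega(\Sigma)$. Let $u$ solve (3.1) with the data $0$, $(a-a_k)\nabla w$ and $g_1-\vec n\cdot a_k\nabla w$. For large $k$ it is small in $C^1$, and $\eta=w-u$ has the required properties. ∎

## 4. The Dirichlet problem on Dini domains.

In the next two statements $\Omega$ is smooth.

**Lemma 4.1.** *Every $F\in\mathcal E^*$ has the form $F(z)=(a\nabla(\rho^2z_0),\nabla z)+(f,z)$, with $z_0\in\mathcal E$ and $f\in L_2$.*

*Proof.* For $z\in\mathcal E$ we have $\rho z\in H^1_0$, and
$$(a\nabla(\rho^2z),\nabla z)=(a\nabla(\rho z),\nabla(\rho z))+O(\|z\|_0\|z\|_{\mathcal E}).$$
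By Gårding's inequality, the form $(a\nabla(\rho^2z_0),\nabla z)+N(z_0,z)$ is coercive on $\mathcal E$ for large $N$. Apply the Lax–Milgram lemma. ∎

Let $A_a=-\operatorname{div}a\nabla+S$, with $S$ a large constant, and let $h$ be as in Corollary 3.3.

**Proposition 4.2.** *For Dini continuous $a$, the map $v\mapsto A_a(hv)$ is an isomorphism of $H^1(\Omega)$ onto $\mathcal E^*$.*

*Proof.* Define $T_{a,h}:H^1(\Omega)\to\mathcal E^*$ by
$$(T_{a,h}v)(z)=(h\,a\nabla v,\nabla z)-(a\nabla h\cdot\nabla v,z).$$
Then $A_a(hv)=T_{a,h}v+vA_ah$, and the last term is a compact operator of $v$. The map in question is injective, since $hv\in H_0^1$. So it suffices to show that $T_{a,h}$ is Fredholm of index 0.

Suppose first that $a=b$ is constant and $h=\rho$. Write $F\in\mathcal E^*$ as $A_b(\rho^2z_0)+f$ by Lemma 4.1. Both $\rho^2z_0$ and $A_b^{-1}f\in H^2\cap H_0^1$ lie in $\rho H^1(\Omega)$, the latter by Hardy's inequality. So the proposition holds in this case, and $T_{b,\rho}$ has index 0.

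Next, $T_{a,h}$ is defined for every continuous strongly elliptic $a$ and every $h\in C^1(\overline\Omega)$ with $|h/\rho-1|\le\frac12$. We show that it always has closed range and finite-dimensional kernel. The map $F\mapsto\rho F$ is compact from $L_2$ to $\mathcal E^*$, because $\rho\mathcal E\subset H_0^1$. Hence $T_{a,h}$ commutes with smooth cutoffs modulo compact operators.

Let $x_0\in\overline\Omega$, $b=a(x_0)$ and $t=(h/\rho)(x_0)$. Near $x_0$ we have $ha-t\rho b=o(1)\rho$. If $x_0\in\Sigma$, we also have $a\nabla h-tb\nabla\rho=o(1)$. If $x_0\in\Omega$, the first-order terms are compact on functions supported near $x_0$. In both cases $T_{a,h}-tT_{b,\rho}$ is, on such functions, the sum of a small and a compact operator. A partition of unity now gives $\|v\|_1\lesssim\|T_{a,h}v\|_{\mathcal E^*}+\|v\|_0$.

Finally, the segment from $(a,h)$ to $(I,\rho)$ gives a norm continuous path of semi-Fredholm operators. The index is therefore 0. ∎

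**Theorem 4.3.** *Let $\Omega$ be a Dini domain and $a$ Dini continuous. Then (2.2) holds, and $\mathcal G=\kappa H^{1/2}$, with equivalent norms, for a continuous function $\kappa$ which can be taken uniformly as close to 1 as we wish.*

*Proof.* It suffices to find a continuous $\kappa$ without zeros, since we can multiply it by a Lipschitz function close to $1/\kappa$. So we may assume that $\Omega$ is smooth. Take $\kappa=\nu h=s_0\partial_{\vec n}h$.

Let $u\in D(A_\gamma)$. By Proposition 4.2, $u=hv$ with $v\in H^1(\Omega)$. The identity $A_au=T_{a,h}v+vA_ah$ holds in $\mathcal E^*$, so it can be tested with $z\in C^\infty(\overline\Omega)$. Comparison with (2.1) gives
$$(\nu u,\gamma_0z)=-\int_\Omega\bigl(\operatorname{div}(a\nabla h)\,v\bar z+a\nabla h\cdot\nabla(v\bar z)\bigr)=(\kappa\gamma_0v,\gamma_0z).$$
Thus $\nu u=\kappa\gamma_0v\in\kappa H^{1/2}$. If $\nu u=0$, then $v\in H_0^1$, and Hardy's inequality gives (2.2).

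Conversely, let $v\in H^1(\Omega)$. By Lemma 4.1 there is a $z_0\in\mathcal E$ such that $u=hv-\rho^2z_0\in D(A_\gamma)$. Since $|\nabla(\rho/h)|\lesssim1/\rho$, we have $(\rho/h)z_0\in\mathcal E$. Hence $u/h-v\in H^1_0$, and $\nu u=\kappa\gamma_0v$. The norms are equivalent by the closed graph theorem. ∎

**Theorem 4.4.** *Under the same hypotheses, $P^\lambda$ is a generalised $\psi$do of order 1 with principal symbol $p$, for each $\lambda\in\varrho(A_\gamma)$.*

*Proof.* Assume that $\Omega$ is smooth. Let $K_a$ and $P_a$ be the Poisson and Dirichlet-to-Neumann operators of $A_a$. Then $K^\lambda-K_a$ maps $H^{1/2}$ into $D(A_\gamma)$. By Theorem 4.3, $P^\lambda-P_a$ maps $H^{1/2}$ into $L_2(\Sigma)$, so it is compact on $H^1(\Sigma)$. It remains to show that
$$P_{a_k}\to P_a\quad\text{in }\mathcal L(H^1(\Sigma),L_2(\Sigma)).\tag{4.1}$$
Convergence in $\mathcal L(H^{1/2},H^{-1/2})$ follows from the uniform convergence of $a_k$. By the holomorphy argument in Proposition 3.2, whose notation we use, it is enough to bound $P_{\tilde a}$ uniformly for smooth $\tilde a$ with $\|\tilde a-a\|_\omega<\varepsilon$.

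Let $\varphi$ be smooth and $u=K_{\tilde a}\varphi$. Freezing the coefficients as before gives
$$|\nabla u(x)|\le|\nabla K_{a_*+b}\varphi(x)|\big|_{b=b(x)}+N(\Psi_r*|\nabla u|)(x)+N_r\|\nabla u\|_0.$$
By the mean value property in $b$, the first term is at most a constant times
$$W(x)=\int_{|b|\le4\varepsilon}|\nabla K_{a_*+b}\varphi(x)|\,db.$$
Put $[F]=\sup_{0\le t\le t_0}\|F\|_{L_2(\{d=t\})}$ in a fixed collar. The usual estimates for smooth Poisson operators give $[W]\lesssim\|\varphi\|_1$.

Multiply by a cutoff $\zeta\ge0$, supported in the collar and equal to 1 near $\Sigma$. Since $\zeta$ is Lipschitz,
$$\zeta|\nabla u|\lesssim W+\Psi_r*(\zeta|\nabla u|)+\mathcal I\nabla u+N_r\|\nabla u\|_0.$$
Here $[\mathcal I\nabla u]\lesssim\|\nabla u\|_0\lesssim\|\varphi\|_1$ by the trace theorem. Schur's test between two parallel surfaces, followed by integration over their distance, gives
$$[\Psi_r*F]\lesssim[F]\int_0^{2r}\omega(t)\,dt/t$$
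for $F$ supported in the collar. For small $r$ we conclude that $[\zeta\nabla u]\lesssim\|\varphi\|_1$. This is the required bound. ∎

## 5. Interpretation of realisations.

Throughout this section, $\Omega$ is a Dini domain and $a$ is Dini continuous. Theorem 4.3 gives $\mathcal G=\kappa H^{1/2}$ and $\mathcal G'=\kappa'H^{1/2}$. By duality, multiplication by $\bar\kappa$ and $\bar\kappa'$ extends to isomorphisms of $\mathcal G^*$ and $\mathcal G'^*$ onto $H^{-1/2}$. Inserting this in (2.4) and Theorem 2.2, we obtain the main result.

**Theorem 5.1.** *There are continuous functions $\kappa,\kappa'$ on $\Sigma$, arbitrarily close to 1, with the following properties.*

(i) *The maps $\Gamma_0=\bar\kappa'\gamma_0$ and $\Gamma_1=\kappa^{-1}(\nu-P^0\gamma_0)$ extend by continuity from $\mathcal D$ to a surjection $D(A_{\max})\to H^{-1/2}\times H^{1/2}$ with kernel $D(A_{\min})$. The same holds for $A'$, with $\kappa$ and $\kappa'$ exchanged. On the maximal domains,*
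$$(Au,v)-(u,A'v)=(\Gamma_1u,\Gamma_0'v)-(\Gamma_0u,\Gamma_1'v).$$

(ii) *For $\lambda\in\varrho(A_\gamma)$, the map $\Gamma_0:Z_\lambda\to H^{-1/2}$ has a bounded inverse $\mathcal K^\lambda$. The operator $Q^\lambda=\kappa^{-1}(P^0-P^\lambda)(\bar\kappa')^{-1}$ is bounded from $H^{-1/2}$ to $H^{1/2}$.*

(iii) *The closed realisations correspond bijectively to the closed densely defined operators $L:X\to Y^*$, with closed subspaces $X,Y\subset H^{-1/2}$, through the condition $L\Gamma_0u=\mathrm i_Y^*\Gamma_1u$. All conclusions of Theorem 2.2 hold with $\mathcal K^\lambda$ and $Q^\lambda$ in place of $K^\lambda$ and $P^0-P^\lambda$. In particular, for $\lambda\in\varrho(\tilde A)\cap\varrho(A_\gamma)$ we have $M_L(\lambda)=-(L+\mathrm i_Y^*Q^\lambda\mathrm i_X)^{-1}$ and*
$$(\tilde A-\lambda)^{-1}=(A_\gamma-\lambda)^{-1}-\mathcal K^\lambda\mathrm i_XM_L(\lambda)\mathrm i_Y^*(\mathcal K'^{\bar\lambda})^*.$$

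We turn to Neumann-type conditions, using the unweighted notation of Theorem 2.2. For a generalised $\psi$do $C$ of order 1, with principal symbol $\sigma_C$, let
$$D(\tilde A)=\{u\in\mathcal D\mid\gamma_0u\in H^1(\Sigma),\ \nu u=C\gamma_0u\}.\tag{5.1}$$
The condition is *elliptic* if $\sigma_C-p\ne0$.

Let $C$ be a differential operator with continuous coefficients. The condition is *parameter-elliptic* on the ray $\lambda=-\mu^2e^{i\vartheta}$ if $a\xi\cdot\xi+\mu^2e^{i\vartheta}\ne0$ for real $(\xi,\mu)\ne0$, and $\sigma_C(x,\xi')\ne p(x,\xi',\mu)$ for $(\xi',\mu)\ne0$. Here $p(x,\xi',\mu)$ is formed with the root $\tau_+$ of $a\xi\cdot\xi+\mu^2e^{i\vartheta}$.

**Theorem 5.2.** $1^\circ$ *If (5.1) is elliptic, then $\tilde A$ is a closed Fredholm realisation. It corresponds to $X=\mathcal G'^*$, $Y=\mathcal G^*$ and a restriction $L$ of $C-P^0$. A point $\lambda\in\varrho(A_\gamma)$ is in $\varrho(\tilde A)$ exactly when $C-P^\lambda:H^1(\Sigma)\to L_2(\Sigma)$ is bijective. Then $M_L(\lambda)$ is the restriction to $\mathcal G$ of $-(C-P^\lambda)^{-1}$, a generalised $\psi$do of order $-1$ with principal symbol $(p-\sigma_C)^{-1}$.*

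$2^\circ$ *In the parameter-elliptic case, all large $\lambda$ on the ray belong to $\varrho(\tilde A)\cap\varrho(A_\gamma)$.*

*Proof.* $1^\circ$ By Theorem 4.4, $T=C-P^0$ is Fredholm from $H^1(\Sigma)$ to $L_2(\Sigma)$. Let $L$ be its restriction to $T^{-1}\mathcal G$. Since $H^1(\Sigma)$ is injected in $\mathcal G'^*$,
$$\|\varphi\|_1\lesssim\|T\varphi\|_0+\|\varphi\|_{\mathcal G'^*},$$
so $L$ is closed. The space $\mathcal G$ is dense in $L_2(\Sigma)$. Hence $\mathcal G\cap\operatorname{ran}T$ is dense in $\operatorname{ran}T$, and its codimension in $\mathcal G$ equals that of $\operatorname{ran}T$ in $L_2(\Sigma)$. Therefore $L$ is densely defined, and has the same kernel and the same cokernel dimension as $T$.

The same applies to $L^\lambda$ and $C-P^\lambda$. The condition $\Gamma u=L\gamma_0u$ is (5.1), so Theorem 2.2 gives the assertions.

$2^\circ$ The decomposition $u=A_\gamma^{-1}Au+K^0\gamma_0u$ shows that, in the elliptic case, $D(\tilde A)$ is compactly embedded in $H^1(\Omega)$. Hence the index of $\tilde A-\lambda$ is constant, and
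$$\|u\|_1\le\varepsilon\|Au\|_0+N_\varepsilon\|u\|_0,\qquad u\in D(\tilde A).\tag{5.2}$$

We use Agmon's additional variable [A62]. For each $x$, the nonzero values of $a(x)\xi\cdot\xi+\mu^2e^{i\vartheta}$ lie in an open half-plane. By a partition of unity there is a smooth function $\alpha$ such that $\alpha\operatorname{diag}(a,e^{i\vartheta})$ is strongly elliptic on $\Omega\times S^1$. This manifold can be realised as a solid of revolution, which is a Dini domain in $\mathbb R^{n+1}$. The boundary condition given there by $\alpha C$ is elliptic.

Suppose that $(\tilde A+\mu^2e^{i\vartheta})u=0$ with $\mu\ge1$, and let $m$ be the integer part of $\mu$. Apply (5.2) on $\Omega\times S^1$ to $u(x)e^{imt}$. Since $\mu^2-m^2\le3m$,
$$\|u\|_1+m\|u\|_0\le\varepsilon\bigl(\|u\|_1+m\|u\|_0\bigr)+N_\varepsilon\|u\|_0.$$
So $u=0$ for large $\mu$. The same argument applies to $A_\gamma$.

Finally, $(\sigma_C-p)(x,\xi'\cos s,\sin s)$, with $|\xi'|=1$ and $0\le s\le\pi/2$, deforms $\sigma_C-p$ through nonvanishing symbols into a function of $x$ alone. So the index is 0. ∎

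We next identify $D(L)$, which is the range of $M_L(\lambda)$. For $y\in C^1(\Sigma,\mathbb C^n)$, put
$$H^{3/2}_y=\Bigl\{\varphi\in H^1(\Sigma)\Bigm|\nabla_\Sigma\varphi=\sum_jF_j\nabla_\Sigma y_j\ \text{ with }F_j\in H^{1/2}\Bigr\}.$$
When $\Sigma$ is $C^{1,1}$ and $y(x)=x$, this is $H^{3/2}(\Sigma)$.

The tangential derivatives $D_{jk}=n_j\partial_k-n_k\partial_j$ are skew-symmetric. By duality and interpolation they map $H^{1/2}$ to $H^{-1/2}$. We consider
$$C=\sum c_{jk}D_{jk}+c_0,\qquad c_{jk}\text{ Lipschitz},\quad c_0\text{ Dini continuous}.\tag{5.3}$$
On a $C^{1,1}$ boundary this includes all first-order differential operators with Lipschitz coefficients, the class treated in [G08].

**Theorem 5.3.** *Let $C$ be as in (5.3), let (5.1) be elliptic, and let $\varrho(\tilde A)\ne\emptyset$. Then there are $y_0\in C^1(\Sigma)$ and $y\in C^1(\Sigma,\mathbb C^n)$, arbitrarily $C^1$-close to $1$ and to $x|_\Sigma$, such that*
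$$D(L)=y_0H_y^{3/2}.$$
*Moreover,*
$$D(\tilde A)=\{u\in\mathcal D\mid\nu u=C\gamma_0u\},\qquad D(\tilde A^*)=\{v\in\mathcal D'\mid\nu'v=C^*\gamma_0v\}.$$
*In particular, $\tilde A$ is selfadjoint when the boundary problem is formally selfadjoint.*

*Proof. Step 1: reductions.* Extend $c_{jk}$ to Lipschitz functions on $\overline\Omega$, and replace $a_{jk}$ by $a_{jk}-c_{jk}+c_{kj}$. This preserves strong ellipticity and $\mathcal D$. It turns the boundary condition into $\nu u=c_0\gamma_0u$, with $p\ne0$. After an application of $\Phi$, the domain is smooth.

The operator $P_a:H^{1/2}\to H^{-1/2}$ is the limit of the $P_{a_k}$, so it is Fredholm. Its index is 0, by (4.1) and because $\varrho(\tilde A)\ne\emptyset$. Hence $B_a$ defines a Fredholm operator $H^1(\Omega)\to H^1(\Omega)^*$ of index 0. It becomes invertible when a suitable finite rank operator with smooth kernel is added to $S$. So Corollary 3.3 $2^\circ$ applies.

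We obtain functions $\eta_1,\dots,\eta_n$ with $\nu\eta_j=0$, whose traces $y_j$ are close to the original coordinates. We also obtain $\eta_0$, with $\nu\eta_0=c_0$ and small trace. Put $y_0=\gamma_0e^{\eta_0}$. By the product rule, multiplication by $e^{\eta_0}$ maps
$$\mathcal N=\{u\in\mathcal D\mid\nu u=0\}$$
onto $\{u\in\mathcal D\mid\nu u=c_0\gamma_0u\}$. We shall prove that $\gamma_0\mathcal N=H^{3/2}_y$. This gives the formulas for $D(L)$ and $D(\tilde A)$.

It also gives the adjoint. For $\lambda\in\varrho(\tilde A)$, the original form $\mathfrak a(u,v)+(C\gamma_0u,\gamma_0v)-\lambda(u,v)$ then defines an injective operator $H^1(\Omega)\to H^1(\Omega)^*$ of index 0. So this operator and its adjoint are bijective, and $\tilde A^*$ is the operator associated with the adjoint form.

*Step 2: $\gamma_0\mathcal N\subset H_y^{3/2}$.* Work in smooth local coordinates in which $\Omega$ is a half-space. Let $u\in\mathcal N$, so that $(a\nabla u,\nabla z)=(f,z)$ for test functions $z$ that need not vanish on $\Sigma$. Let $\eta$ consist of $n-1$ of the functions $\eta_1,\dots,\eta_n$, chosen to have independent tangential gradients. At a boundary point $x$, their gradients form a basis of $\{\xi\in\mathbb C^n\mid e_n\cdot a(x)\xi=0\}$.

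Let $Q_r=x+(-r,r)^{n-1}\times(0,r)$, and let $|\cdot|_{Q_r}$ denote the quadratic mean over $Q_r$. Put
$$e(x,r)=\min_{F\in\mathbb C^{n-1}}|\nabla(u-F\cdot\eta)|_{Q_r},$$
and let $F(x,r)$ be the minimiser. Put $g=\int_0^{x_n}|f|\,dt$. By Hardy's inequality, $g/x_n\in L_2$.

Let $w=u-F(x,r)\cdot\eta$ and $b=a(x)$. Integrate the right-hand side of the equation for $w$ in $x_n$, starting from 0. For test functions vanishing near the top and the sides of $Q_r$ this gives $(b\nabla w,\nabla z)=(G,\nabla z)$, where
$$|G|_{Q_r}\lesssim\delta:=\omega(r)e(x,r)+|g|_{Q_r}+r|F(x,r)|.$$
The conormal problem for $b$ in the half-space, with datum $G1_{Q_r}$, has a solution $w_1$ with $|\nabla w_1|_{Q_r}\lesssim\delta$. To find it, solve the Dirichlet problem and correct the conormal datum by means of the Fourier multiplier $p^{-1}$.

The function $w_0=w-w_1$ solves the homogeneous elliptic problem with constant coefficients in $Q_r$. Therefore
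$$|\nabla w_0(x)|+r\sup_{Q_{r/2}}|\nabla^2w_0|\lesssim e(x,r)+\delta.$$
By the boundary condition, $\nabla w_0(x)=\nabla(F'\cdot\eta)(x)$ for some $F'$. Use $F(x,r)+F'$ as a competitor on $Q_{\theta r}$. Since $\nabla\eta$ is uniformly continuous,
$$e(x,\theta r)\le N(\theta+o(1))e(x,r)+N_\theta\delta\qquad(r\to0).$$
Choosing first $\theta\le\frac12$ and then $r_0$ small, we get
$$e(x,\theta r)\le\theta^{3/4}e(x,r)+N\bigl(|g|_{Q_r}+r|F(x,r)|\bigr),\qquad r\le r_0.\tag{5.4}$$

Put $r_k=\theta^kr_0$ and $F_k=F(\cdot,r_k)$. Let $E_k$ and $g_k$ be the $L_2$-norms in $x$ of $e(x,r_k)$ and $|g|_{Q_{r_k}}$ over a boundary patch. Then
$$\sum g_k^2/r_k\lesssim\|g/x_n\|_0^2,\qquad\|F_k\|_0\lesssim r_k^{-1/2},\qquad\|F_{k+1}-F_k\|_0\lesssim E_k.$$
So (5.4) first gives $E_k=O(r_k^{1/2})$, whence $F_k$ converges in $L_2$ to some $F$. With $\|F_k\|_0$ now bounded, (5.4) gives $\sum E_k^2/r_k<\infty$.

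For $|t|\le r_k$ we have $|F_k(x+t)-F_k(x)|\lesssim e(x,r_{k-1})$. Hence $\|F(\cdot+t)-F\|_0\lesssim\sum_{i\ge k-1}E_i$ on a smaller patch. By the discrete Hardy inequality, $F\in H^{1/2}$ there.

The averages of the tangential gradient of $u$ over $Q_{r_k}$ converge to $\nabla_\Sigma\gamma_0u$ as distributions, and to $\sum F_j\nabla_\Sigma y_j$ in $L_2$. A partition of unity now shows that $\gamma_0u\in H_y^{3/2}$.

*Step 3: $H^{3/2}_y\subset\gamma_0\mathcal N$.* Let $\varphi$ and $F$ be as in the definition, and put $\eta=(\eta_1,\dots,\eta_n)$. Take a partition of unity $\{\chi_Q\}$ belonging to the Whitney cubes $Q$ of $\Omega$, of sizes $r_Q$. Let $\Delta_Q$ be a boundary ball of radius $r_Q$, centred at a point nearest to $Q$. Let $F_Q$ be the mean of $F$ over $\Delta_Q$, and let $o_Q$ be the quadratic mean of $F-F_Q$ over a fixed large multiple of $\Delta_Q$. Then
$$\sum r_Q^{n-2}o_Q^2\lesssim\|F\|^2_{1/2}.$$

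Choose $u_Q=F_Q\cdot\eta+\text{const.}$ so that $u_Q-\varphi$ has mean zero on $\Delta_Q$. For small adjacent cubes, Poincaré's inequality on $\Sigma$ gives $|F_Q-F_{Q'}|\lesssim o_Q$, and $|u_Q-u_{Q'}|\lesssim r_Qo_Q$ on $Q$. Hence $\tilde F=\sum\chi_QF_Q$ is in $H^1(\Omega)$, and $u=\sum\chi_Qu_Q$ satisfies
$$\nabla u=\sum\tilde F_j\nabla\eta_j+E,\qquad E/d\in L_2.$$
On $Q$, the function $u$ differs from the mean of $\varphi$ over $\Delta_Q$ by $O(r_Q(|F_Q|+o_Q))$. So $\gamma_0u=\varphi$.

Since $\nu\eta_j=0$, we have for all $z\in H^1(\Omega)$
$$(a\nabla u,\nabla z)=(aE,\nabla z)-\sum\bigl(a\nabla\eta_j\cdot\nabla\tilde F_j+\tilde F_j\operatorname{div}(a\nabla\eta_j),z\bigr).$$
The right-hand side is continuous on $\mathcal E$. By Lemma 4.1, some $u-\rho^2z_0$ belongs to $\mathcal N$, and its trace is $\varphi$. ∎

## 6. Omission of the weights.

Let $\mathcal M^{1/2}$ be the class of bounded functions $m$ with $mH^{1/2}\subset H^{1/2}$. Equivalently, $m$ is bounded and
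$$\iint\frac{|m(x)-m(y)|^2}{|x-y|^n}|\varphi(x)|^2\,dx\,dy\lesssim\|\varphi\|^2_{1/2}.\tag{6.1}$$
Let $\mathcal M^1$ be the class of bounded functions $m$ on $\Omega$ with $\|F\nabla m\|_0\lesssim\|F\|_1$. It contains $W^1_q$, and its elements have traces in $\mathcal M^{1/2}$. Both classes are local, invariant under bi-Lipschitz changes of variables, and stable under composition with Lipschitz functions. The next lemma, which needs no Dini condition, is essentially the extension theorem for multipliers in [MS09].

**Lemma 6.1.** *If $\Omega$ is $C^{1,\omega}$ and $\vec n\in\mathcal M^{1/2}$, then $\nabla\Phi\in\mathcal M^1$. Consequently $\Phi$ preserves $H^2$, and $\nu(H^2\cap H^1_0)=H^{1/2}$ whenever $a\in\mathcal M^1$.*

*Proof.* By the construction of $\Phi$, it suffices to show that $m\in\mathcal M^{1/2}(\mathbb R^{n-1})$ implies $m_\theta\in\mathcal M^1(\mathbb R^n_+)$. The quantity $x_n|\nabla m_\theta(x)|$ is bounded by a constant times the mean of $|m(y)-m(z)|$ over $y,z\in B(x',x_n)$. For $F\in H^1(\mathbb R^n_+)$ with trace $\varphi$, insert
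$$|F(x)|\le|\varphi(y)|+|\varphi(x')-\varphi(y)|+|F(x)-\varphi(x')|.$$
The three resulting contributions to $\|F\nabla m_\theta\|_0$ are estimated by (6.1), by the trace theorem and by Hardy's inequality, respectively.

The last assertion follows from the smooth case, since $s_0$ and the surface Jacobian are invertible in $\mathcal M^{1/2}$. ∎

**Theorem 6.2.** *Let $\Omega$ be a Dini domain and $a$ Lipschitz. Then Theorem 5.1 holds with $\kappa=\kappa'=1$ if and only if $\vec n\in\mathcal M^{1/2}$.*

*In that case $D(A_\gamma)\subset H^2$, and in Theorem 5.3 one has $D(\tilde A)\subset H^2$ and $D(L)=\gamma_0H^2$, provided that $c_0\in\mathcal M^{1/2}$. For these conclusions and for the sufficiency, it is enough that $a$ is Dini continuous and in $\mathcal M^1$.*

*Proof. Sufficiency.* By Lemma 6.1 we may assume that $\Omega$ is smooth and $a\in\mathcal M^1$. Reflection and mollification give approximations $a_k$ that are bounded in $\mathcal M^1$. Let $u_k$ solve (3.1) for $a_k$, with $f$ smooth and $g=g_1=0$. Here $\mathcal V=H^1_0$, or $\mathcal V=H^1(\Omega)$ after Step 1 of the preceding proof.

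On $\Omega$, the function $\mathcal If$ is dominated by the first-order Bessel potential of $|f|$. So (3.2) gives
$$|\nabla u_k|\le W+N\Psi_r*|\nabla u_k|,$$
where $W\ge0$, $\|W\|_{H^1(\mathbb R^n)}\lesssim\|f\|_0$ and $N\|\Psi_r\|_{L_1}\le\frac12$. By iteration, $|\nabla u_k|\le\sum_i(N\Psi_r*)^iW$. This majorant has $H^1$-norm at most $2\|W\|_1$. Therefore
$$\bigl\||\nabla a_k||\nabla u_k|\bigr\|_0\lesssim\|f\|_0.$$
The $H^2$-estimate with frozen coefficients gives
$$\|u_k\|_2\lesssim\|f\|_0+\bigl\||\nabla a_k||\nabla u_k|\bigr\|_0+\|u_k\|_1\lesssim\|f\|_0,$$
uniformly in $k$. Thus $D(A_\gamma)$ and $\mathcal N$ lie in $H^2$, and $\mathcal G=\mathcal G'=H^{1/2}$ by Lemma 6.1. The statements on $D(\tilde A)$ and $D(L)$ follow by subtracting a function in $H^2\cap H_0^1$ with prescribed conormal derivative.

*Necessity.* Assume that $\mathcal G=H^{1/2}$. The antisymmetric part of $a$ affects neither $D(A_\gamma)$ nor the restriction of $\nu$ to it, so let $a=a^T$. Fix $x_0\in\Sigma$, with $\vec n(x_0)=e_n$. We show that
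$$U=\varphi\,\vec n/s_0\in H^{1/2}$$
for every $\varphi\in H^{1/2}$ supported close to $x_0$. Then $\vec n/s_0$ is locally a multiplier. So are the quotients $n_j/n_n$, and hence so is $\vec n$.

We first derive a linear system for $U$. Write $\varphi=\nu u$ with $u\in D(A_\gamma)$. Suppose for the moment that $u\in C^1(\overline\Omega)$, so that $U=\nabla u|_\Sigma$. Let $\psi$ be smooth and $z=K_a\psi$, transported back to $\Omega$. By Proposition 3.2, $z\in C^1(\overline\Omega)$. The Rellich field
$$\partial_jz\;a\nabla u+\partial_ju\;a\nabla z-(a\nabla u\cdot\nabla z)e_j$$
has divergence
$$\partial_jz\operatorname{div}(a\nabla u)+\partial_ju\operatorname{div}(a\nabla z)-(\partial_ja)\nabla u\cdot\nabla z.$$
Hence
$$\Bigl|\int_\Sigma\Bigl(U_jP_a\psi+\sum_k(aU)_kD_{kj}\psi\Bigr)\Bigr|\lesssim\|Au\|_0\|\psi\|_{1/2}.$$
By Proposition 3.2 the $C^1$ functions are dense in $D(A_\gamma)$, so this holds for all $u\in D(A_\gamma)$, with $U=\vec n\,\nu u/s_0$. Thus
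$$R_jU:=P_aU_j-\sum_kD_{kj}(aU)_k\in H^{-1/2},\qquad j=1,\dots,n,$$
where $P_a$ and $D_{kj}$ are extended to $L_2(\Sigma)$ by transposition.

Include the surface Jacobian in these operators. By (4.1), $P_a$ is a limit in $\mathcal L(H^1(\Sigma),L_2(\Sigma))$ of classical operators equal to their transposes. Likewise $D_{kj}$ is a limit of smooth skew-symmetric vector fields, as one sees by approximating $\Phi^{-1}$ in $C^1$ by smooth maps. By duality and interpolation, the convergence also holds from $H^s(\Sigma)$ to $H^{s-1}(\Sigma)$ for $s=0,\frac12$. On these two spaces, multiplication by $a$ is a limit of smooth multiplications.

Put $\ell=(2a_{1n},\dots,2a_{n-1,n},a_{nn})(x_0)$. Let $\zeta$ be a smooth cutoff with small support, equal to 1 near $x_0$, and let $J$ be an invertible classical $\psi$do of order $-1$. The system
$$\mathcal RU=\bigl(JR_1U,\dots,JR_nU,\ \ell\cdot U,\ (1-\zeta)U\bigr)$$
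is a limit of classical zero-order systems, simultaneously on $L_2$ and on $H^{1/2}$.

Its symbol is injective. It suffices to check this at $x_0$. There $p=\frac i2a_{nn}(\tau_+-\tau_-)\ne0$, and the equations with $j<n$ read $pU_j=i\xi_j(aU)_n$. They force $U$ to be a multiple of $\xi_+$, whereas $\ell\cdot\xi_+=-a_{nn}\tau_-\ne0$.

Take a left parametrix of a close classical approximation of $\mathcal R$. After low frequencies are removed, its norms on both spaces are bounded independently of the approximation, by the Gohberg–Seeley theorem. A Neumann series then gives an operator $\mathcal T$, bounded on both spaces, such that $\mathcal T\mathcal R-I$ maps $L_2$ to $H^{1/2}$. When $\varphi$ is supported where $\zeta=1$, it follows that
$$U=\mathcal T_0(\ell\cdot U)+F,\qquad F\in H^{1/2},\tag{6.2}$$
where $\mathcal T_0$ is a fixed operator, bounded on $L_2$ and on $H^{1/2}$.

Now $\varphi=q(x,U)$, where
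$$q(x,U)=U_n\frac{a(x)t\cdot t}{\sqrt{t\cdot t}},\qquad t=U/U_n.$$
The gradient of $q(x_0,\cdot)$ at $e_n$ is $\ell$. Let $R(x,U)$ be $q(x,U)-\ell\cdot U$, smoothly cut off to $|t-e_n|\le\varepsilon$ and $|x-x_0|\le\varepsilon^2$. Then $R(x,0)=0$ and
$$|R(x,U)-R(y,V)|\le N\varepsilon|U-V|+N_\varepsilon|x-y||V|.$$
If the support of $\varphi$ is small enough, then $\ell\cdot U=\varphi-R(\cdot,U)$. By (6.2), $U$ is then a fixed point of
$$\mathcal FV=\mathcal T_0(\varphi-R(\cdot,V))+F.$$
For small $\varepsilon$ this map is a contraction in $L_2$, and $\|\mathcal FV\|_{1/2}\le\frac12\|V\|_{1/2}+N(\|V\|_0+1)$. The iterates of 0 therefore converge to $U$ in $L_2$ and stay bounded in $H^{1/2}$. So $U\in H^{1/2}$. ∎

For example, a boundary containing a graph with slope $\sum_k2^{-k/2}\cos 2^kx_1$ can be $C^{1,1/2}$, while its normal is not in $H^{1/2}$. So the weights are needed as soon as the Hölder range of [AGW14] is left.

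## 7. Failure outside the Dini class.

**Theorem 7.1.** *Let $n\ge2$ and $A=-\Delta$, and let $\omega$ be a modulus which is not Dini. There exist a bounded $C^{1,\omega}$ domain with $\vec n\in\mathcal M^{1/2}$, a compact set $E\subset\Sigma$ and a nonzero $z\in Z$ such that:*

(i) *the restrictions to $\Sigma$ of the smooth functions vanishing near $E$ are dense in $H^{1/2}$;*

(ii) *$\zeta z\in H^1_0$ for every smooth $\zeta$ vanishing near $E$.*

*Consequently there is no $\kappa\in L_2(\Sigma)$ with $\mathcal G=\kappa H^{1/2}$, and $D(A_\gamma)\not\subset H^2$.*

In other words, the boundary values of $z$ are concentrated on a set which supports no nonzero element of $H^{-1/2}$. Both Theorem 5.1 and Theorem 6.2 fail on this domain.

*Proof. Step 1: the consequences.* Suppose that $\mathcal G=\kappa H^{1/2}$. By the closed graph theorem, $\varphi\mapsto\kappa\varphi$ is continuous into $\mathcal G$. Let $\varphi$ vanish near $E$, and write $\kappa\varphi=\nu u$ with $u\in D(A_\gamma)$. After multiplication by a cutoff, $u$ vanishes near $E$. By (ii) and (2.3), $(\kappa\varphi,\gamma_0z)=(Au,z)=0$. By (i), $\gamma_0z=0$, so $z=0$, a contradiction. The last assertion now follows from Lemma 6.1.

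*Step 2: a measure on the line.* Normalise $\omega(1)=1$, and define $l_k$ by $\omega(l_k)=2^{-k}$. Concavity gives $l_{k+1}\le l_k/2$. Let $E_0\subset[0,1]$ be the Cantor set whose $k$-th generation has $2^k$ intervals of length $l_k$, and let $\mu$ give each of them the mass $2^{-k}$. Then $\mu(B(x,t))\lesssim\omega(t)$ for $x\in\mathbb C$. The reverse inequality holds for $x\in E_0$ and $t\le1$.

We work in a fixed large disc. Let $\Lambda(t)=\log(D/t)$, with $D$ so large that $\Lambda\ge1$ for all arguments that occur. For a measure $\sigma$, put $U^\sigma(x)=\int\Lambda(|x-y|)\,d\sigma(y)$. Let
$$R(t)=1+\int_{\min\{t,1\}}^1\omega(s)\,ds/s,$$
which tends to $\infty$ as $t\to0$. Integration of the bounds on $\mu$ gives
$$\int\Lambda(|x-y|+t)\,d\mu(y)\lesssim R(t),\tag{7.1}$$
with the reverse inequality when $\operatorname{dist}(x,E_0)\le t\le1$. In particular, $U^\mu(x)\lesssim R(\operatorname{dist}(x,E_0))$. Also $U^\mu=\infty$ on $E_0$, so $E_0$ has logarithmic capacity zero.

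Define $r_j$ by $R(r_j)=4^j$, and let $\chi_j$ be the uniform probability measure on $[-r_j,r_j]$. Put
$$\mu_j=\chi_j*\mu,\qquad\tau=\sum_{j\ge1}2^{-j}\mu_j,\qquad W=U^\tau\ge1,\qquad\sigma=W^{-1}\sum_{j\ge j_0}2^{-j}\mu_j.$$
These measures are supported in $[-1,2]$. The mass of $\sigma$ is at most $2^{1-j_0}$, and $\sigma(I)\lesssim\omega(|I|)$ for intervals $I$.

By (7.1), $\chi_j*U^{\mu_i}\lesssim4^{\min\{i,j\}}$. Hence $\chi_j*W\lesssim2^j$, and Jensen's inequality gives $\chi_j*W^{-1}\gtrsim2^{-j}$. If $\operatorname{dist}(x,E_0)\le r_j$, it follows that
$$2^{-j}\int\frac{\Lambda(|x-y|)}{W(y)}\,d\mu_j(y)\gtrsim4^{-j}\int\Lambda(|x-y|+r_j)\,d\mu(y)\gtrsim1.$$
Summing over these $j\ge j_0$, we find
$$U^\sigma\ge c\log U^\mu-N,\tag{7.2}$$
where $c>0$ is independent of $j_0$. Put $m=4\pi/c$, and fix $j_0$ so that $m2^{1-j_0}\le1$.

*Step 3: the planar domain.* Define $f$ by $f''=-m\sigma$ and $f(0)=f'(0)=0$. Then $f\in C^{1,\omega}$ and $|f'|\le1$, and $f$ is affine on each side of $[-1,2]$. Let $\Omega$ be a Jordan domain whose boundary contains the graph of $f$ over $[-2,3]$, with $\Omega$ locally above it, and is smooth outside the graph over $[-1,2]$. Let $E$ be the graph over $E_0$. It has capacity zero, which gives (i).

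We check the multiplier condition. Let $x=s+it$ with $0<t\le1$, and let $I=[s-t,s+t]$. For $y\in I$ and real $e$ we have $|y-e|\le2|x-e|$. So $W(y)\ge W(x)-\log2\ge W(x)/4$. Also $-\partial_tW(x)\ge\tau(I)/(2t)$. Therefore
$$|\nabla(f')_\theta(x)|\lesssim\sigma(I)/t\lesssim|\nabla W(x)|/W(x).$$
A positive superharmonic function $W$ satisfies the logarithmic Caccioppoli inequality
$$\int|F|^2|\nabla W|^2W^{-2}\le4\int|\nabla F|^2\tag{7.3}$$
for compactly supported $F$. So $(f')_\theta$ is locally in $\mathcal M^1$. Taking $\int\theta=1$, we conclude that $\vec n\in\mathcal M^{1/2}$.

*Step 4: the harmonic function.* Let $\phi$ map the unit disc conformally onto $\Omega$. We use two classical facts, see [P92, Ch. 3]. Since $\Sigma$ is $C^1$, both $\phi$ and $\phi^{-1}$ are Hölder continuous with every exponent below 1. Since the tangent angle $\vartheta$ has bounded variation, the Schwarz–Christoffel formula holds:
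$$\log|\phi'(w)|=\log|\phi'(0)|+\frac1\pi\int_{|e|=1}\log\frac1{|w-e|}\,d\vartheta(e).$$

Let $\Xi$ be $\phi$ followed by the map $(x_1,x_2)\mapsto(x_1,x_2-f(x_1))$. Let $\mu^*$ and $\sigma^*$ be the measures on the circle that correspond to $\mu$ and $\sigma$ under $\Xi$, and put $V=U^{\mu^*}$. Hölder continuity with exponent $\frac12$ in both directions gives
$$U^{\sigma^*}\ge\tfrac12U^\sigma\circ\Xi-N,\qquad V\lesssim U^\mu\circ\Xi.$$
On the graph, $d\vartheta=f''/(1+f'^2)\le-\frac m2\sigma^*$. Elsewhere $d\vartheta$ has a bounded density with respect to arc length on $\Sigma$, and so contributes a bounded potential. Together with (7.2), this gives
$$\log|\phi'|\le N-\frac m{4\pi}U^\sigma\circ\Xi\le N'-\log V.$$

Define $z$ by letting $z\circ\phi$ be the Poisson integral of $\mu^*$:
$$z(\phi(w))=\int\frac{1-|w|^2}{|w-e|^2}\,d\mu^*(e)=1+2|w|\,\partial_{|w|}V(w).$$
Then $z$ is positive and harmonic. By (7.3) applied to $V$,
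$$\int_\Omega z^2\lesssim\int_{|w|<1}(1+|\nabla V|^2)V^{-2}<\infty.$$
Off the support of $\mu^*$, the Poisson integral is smooth up to the circle and vanishes on it. Conformal invariance of the Dirichlet integral now gives (ii).

*Step 5: $n\ge3$.* Write $x=(x_1,x'',x_n)$. Take a bounded domain whose boundary contains the graph $x_n=\zeta_0(x_1,x'')f(x_1)$ over a large ball and is smooth elsewhere. Here $\zeta_0$ is a cutoff equal to 1 on $[-2,3]\times\{|x''|\le2\}$. The normal is in $\mathcal M^{1/2}$, by Step 3 and Fubini's theorem. The set $E\times\{|x''|\le1\}$ has capacity zero, so it satisfies (i).

Put $v=\zeta_1(x_1,x_n)\zeta_2(x'')z(x_1,x_n)$. Here $\zeta_1$ equals 1 near $E$ and is supported close to $E$, and $\zeta_2\ne0$ is supported in $|x''|<1$. Then $v\in D(A_{\max})$, and $v$ has the property in (ii). It is not in $H_0^1$, since otherwise the planar function $z$ would be in $H^1_0$ and would vanish. So $v-A_\gamma^{-1}Av$ is the required element of $Z$. ∎

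## References

[A62] S. Agmon, *On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems*, Comm. Pure Appl. Math. 15 (1962).

[ABHS25] A. Arnal, J. Behrndt, M. Holzmann and P. Siegl, *Generalized boundary triples for adjoint pairs with applications to non-self-adjoint Schrödinger operators*, arXiv:2505.22321.

[AGW14] H. Abels, G. Grubb and I. G. Wood, *Extension theory and Kreĭn-type resolvent formulas for nonsmooth boundary value problems*, J. Funct. Anal. 266 (2014).

[AL87] M. Avellaneda and F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).

[B23] J. Behrndt, *Boundary value problems for adjoint pairs of operators*, arXiv:2312.08955.

[BGM22] J. Behrndt, F. Gesztesy and M. Mitrea, *Sharp boundary trace theory and Schrödinger operators on bounded Lipschitz domains*, arXiv:2209.09230.

[BGW09] B. M. Brown, G. Grubb and I. G. Wood, *M-functions for closed extensions of adjoint pairs of operators with applications to elliptic boundary problems*, Math. Nachr. 282 (2009).

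[BM14] J. Behrndt and T. Micheler, *Elliptic differential operators on Lipschitz domains and abstract boundary value problems*, J. Funct. Anal. 267 (2014).

[DEK18] H. Dong, L. Escauriaza and S. Kim, *On $C^1$, $C^2$, and weak type-(1,1) estimates for linear elliptic operators: part II*, Math. Ann. 370 (2018).

[DS15] D. De Silva and O. Savin, *A note on higher regularity boundary Harnack inequality*, Discrete Contin. Dyn. Syst. 35 (2015).

[EO19] A. F. M. ter Elst and E. M. Ouhabaz, *Dirichlet-to-Neumann and elliptic operators on $C^{1+\kappa}$-domains: Poisson and Gaussian bounds*, J. Differential Equations 267 (2019).

[G68] G. Grubb, *A characterization of the non-local boundary value problems associated with an elliptic operator*, Ann. Scuola Norm. Sup. Pisa 22 (1968).

[G08] G. Grubb, *Krein resolvent formulas for elliptic boundary problems in nonsmooth domains*, Rend. Semin. Mat. Univ. Politec. Torino 66 (2008); arXiv:0810.2741.

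[GM11] F. Gesztesy and M. Mitrea, *A description of all self-adjoint extensions of the Laplacian and Kreĭn-type resolvent formulas on non-smooth domains*, J. Anal. Math. 113 (2011).

[HMT15] S. Hofmann, M. Mitrea and M. Taylor, *Symbol calculus for operators of layer potential type on Lipschitz surfaces with VMO normals, and related pseudodifferential operator calculus*, Anal. PDE 8 (2015).

[K67] Yu. P. Krasovskiĭ, *Isolation of singularities of the Green's function*, Math. USSR-Izv. 1 (1967).

[MS09] V. G. Maz'ya and T. O. Shaposhnikova, *Theory of Sobolev Multipliers*, Springer, 2009.

[P92] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[S65] R. T. Seeley, *Integro-differential operators on vector bundles*, Trans. Amer. Math. Soc. 117 (1965).

**AMS Subject Classification:** 35J25, 47A10, 58J40.
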